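\documentclass{amsart}
\usepackage{fullpage,amsfonts,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathbb D}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tr}{\mathsf{t}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}

\title{Cohen-Macaulay primitive factors of enveloping algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Cohen-Macaulay primitive factors of the enveloping algebra of a
complex semisimple Lie algebra are classified for every regular
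central character: there is exactly one for each $\tau$-invariant.
For arbitrary central characters we characterise these factors in
category $\cO$ and prove that they are all Auslander-Gorenstein. We
also show that the algebra attached to a sheet of primitive ideals
need not be flat over its normalised centre, even when that centre is
a polynomial algebra. These results answer questions of Brown and of
Joseph.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{}\label{start}
Let $U$ be the enveloping algebra of a complex semisimple Lie algebra
$\g$. Brown's criterion for flatness over a central subalgebra
\cite{Br} applies to Cohen-Macaulay algebras, and with the primitive
spectrum in view he asks \cite[(7.6)]{Br} which primitive factors of
$U$ have this property. We settle this for every regular central
character, integral or not. Write $\Delta(\nu)$ for the Verma module
of highest weight $\nu-\rho$. Let $\lambda$ be a regular dominant
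weight and $S$ the set of simple reflections of its integral Weyl
group. For $J\subseteq S$ put
\[ M_J \;=\; \Delta(\lambda)\Big/\sum_{s\in J}\Delta(s\lambda),
\qquad P_J \;=\; \Ann_U M_J . \]
The regular case of our main result (\ref{statement}) is:

\begin{thm}
Let $P$ be a primitive ideal of $U$ with the central character of
$\Delta(\lambda)$. Then $U/P$ is Cohen-Macaulay if and only if
$P=P_J$ for some $J\subseteq S$.
\end{thm}

In other words, among the primitive ideals with a given
$\tau$-invariant only the smallest has a Cohen-Macaulay factor. When
$\lambda=\rho$ these factors are the rings of global differential
operators on the partial flag varieties \cite{BB}. The property is
therefore rare. At a regular integral central character it holds for
8 of the 10 primitive factors of $U(\mathfrak{sl}_4)$, and for 256 of
the 101796 in type $E_8$.

\subsection{}\label{defs}
We use the terminology of \cite{Br}. Write $d(-)$ for
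Gelfand-Kirillov dimension. The \emph{grade} $j_A(M)$ of a non-zero
finitely generated module over a noetherian algebra $A$ is
$\inf\{j:\Ext^j_A(M,A)\neq0\}$, and $A$ is \emph{Cohen-Macaulay} if
$j_A(M)+d(M)=d(A)$ for all such left modules. It is
\emph{Auslander-Gorenstein} if, on both sides, it has finite
injective dimension and non-zero submodules of $\Ext^j_A(M,A)$ always
have grade at least $j$. We call a non-zero finitely generated
$U$-module $M$ \emph{perfect} if $\Ext^j_U(M,U)=0$ for
$j\neq j_U(M)$.

With no restriction on the central character, we prove in
(\ref{statement}) that a primitive factor is Cohen-Macaulay exactly
when it is perfect, and that it is then automatically
Auslander-Gorenstein and is its own dualizing bimodule. We give an
equivalent condition in category $\cO$, and from it we derive a
necessary condition and a sufficient condition in terms of
Kazhdan-Lusztig polynomials. These two agree at regular central
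characters. At singular ones we do not obtain an explicit list, and
we do not classify the Auslander-Gorenstein factors.

\subsection{}\label{sheets}
Brown's interest in the Cohen-Macaulay property came from the work of
Borho and Joseph \cite{BJ}. A sheet of primitive ideals consists of
the minimal primitive ideals of a prime factor $A$ of $U$. Let $Z$ be
the centre of $A$, with normalisation $\tilde Z$, and put
$\tilde A=A\otimes_Z\tilde Z$. Joseph asked whether $\tilde A$ is
free over $\tilde Z$, and Brown asked whether it is Cohen-Macaulay
\cite[(6.3), Questions 1 and 2]{Br}; both questions are repeated for
smooth $\tilde Z$ in \cite[(7.6)]{Br}. In (\ref{joseph}) we show that
both have negative answers, for a sheet of $\mathfrak{so}_{10}$ with
$\tilde Z$ a polynomial algebra in two variables.

\subsection{}\label{earlier}
The earlier results on these properties of which we are aware give
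sufficient conditions. Those collected in \cite[(6.3), Remark 2]{Br}
concern minimal primitive ideals, maximal ideals, and ideals whose
associated graded ideal is prime with Gorenstein variety. More
recently Davis and Mason-Brown \cite{DM} proved that an irreducible
Harish-Chandra module with a maximal, very weakly unipotent
annihilator has a Cohen-Macaulay associated graded module. Gabber and
Joseph \cite{GJ} resolved the modules $M_J$ by Verma modules, so the
``if'' half of Theorem (\ref{start}) is the expected one. On the side
of category $\cO$, the projective dimensions of translated simple
modules were found by Ko, Mazorchuk and Mr{\dj}en \cite{KMM}. The
modules $\Delta(\lambda)/P\Delta(\lambda)$ were studied by Mazorchuk
and Stroppel \cite{MS}, whose negative answer to Kostant's problem
concerns one of the two exceptional ideals for $\mathfrak{sl}_4$.

\subsection{}\label{layout}
Our method is to compare homological duality for bimodules with
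homological duality for highest weight modules. That the latter is a
Ringel duality whose shifts measure supports is known from
\cite{GGOR} and \cite{Lo}. For regular $\lambda$ we show that, if
$U/P$ is perfect, then the dual of $\Delta(\lambda)/P\Delta(\lambda)$
is a \emph{simple} module. The constant term of a Kazhdan-Lusztig
polynomial then forces $P$ to be some $P_J$.

Section 2 states the results that we quote. The dualities are
compared in Section 3, and in Section 4 they are adapted to singular
central characters and applied to perfect bimodules. Section 5 is
devoted to the main theorem and Section 6 to normalisations and
sheets. Some open problems are gathered in Section 7.

\section{Highest weight modules and bimodules}

\subsection{Standing hypotheses}\label{stand}
Fix a triangular decomposition
$\g=\mathfrak n^-\oplus\h\oplus\mathfrak n$, and put
$\mathfrak b=\h\oplus\mathfrak n$, $r=\dim\h$, $N=\dim\mathfrak n$
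and $n=2N+r$. The letter $V$ always denotes a finite dimensional
$\g$-module. Let $u\mapsto\check u$ be the antiautomorphism of $U$
which is $-1$ on $\g$. Let $\tr$ be the Chevalley antiautomorphism;
it fixes the centre pointwise and preserves every primitive ideal.

The algebra $U$ is Auslander regular and Cohen-Macaulay. Hence
\cite{Bj,Lev}, for a non-zero finitely generated module $M$ on either
side,
\begin{equation}\label{aus}
j_U(M)=n-d(M),\qquad d(\Ext^j_U(M,U))\leq n-j,
\end{equation}
and $\Ext_U^{j_U(M)}(M,U)$ is \emph{pure}: all its non-zero
submodules have dimension $d(M)$. A perfect module is naturally
isomorphic to its double dual, so it is pure too. We also use the
fact that a proper factor of a prime factor $A$ of $U$ has dimension
less than $d(A)$.

\subsection{Category $\cO$}\label{catO}
Let $\star$ be the usual duality on $\cO$, which fixes the simple
modules. Write $L(\nu)$ for the simple top of $\Delta(\nu)$, and
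$\nabla(\nu)=\star\Delta(\nu)$. For simple $L$ put $c(L)=N-d(L)$.

From now on $\lambda$ is any dominant weight; that is,
$\langle\lambda,\alpha^\vee\rangle$ is not a negative integer for any
positive root $\alpha$. So $\Delta(\lambda)$ is projective and
$\Delta(-\lambda)$ is simple. Let $(W,S)$ be the integral Weyl group
of $\lambda$, with identity $e$ and length function $\ell$. The
stabiliser of $\lambda$ is a parabolic subgroup $W_I$, and $W^I$
denotes the set of shortest representatives of the cosets $wW_I$. Let
$\cO_{\pm\lambda}$ be the block with simple modules
$L(\pm x\lambda)$, $x\in W^I$. For $x,z\in W^I$ set
\[ L_x=L(-x\lambda),\qquad
p_{z,x}=v^{\ell(x)-\ell(z)}\sum_{u\in W_I}(-1)^{\ell(u)}
\mathsf P_{zu,x}(v^{-2}), \]
where the $\mathsf P_{w,x}$ are the Kazhdan-Lusztig polynomials of
$W$. With $a$ denoting Lusztig's function,
\begin{equation}\label{KL}
p_{z,x}=\sum_k\dim\Ext^k_{\cO}(L_x,\nabla(-z\lambda))\,v^k,
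\qquad c(L_x)=a(x).
\end{equation}
The first formula is the Kazhdan-Lusztig theorem in the form of
\cite{So1} and \cite[Theorem 3.11.4]{BGS}, which extends to
non-integral blocks by \cite[Theorem 11]{So2}. The second goes back
to Joseph, Barbasch-Vogan and Lusztig; see \cite[\S3]{BX}.

Let $\alpha$ be a simple root of $W$, and let $L(\nu)$ and $L(\nu')$
belong to the same block $\cO_{\pm\lambda}$. Then
\begin{equation}\label{mult}
\langle\nu',\alpha^\vee\rangle\leq0\quad\Longrightarrow\quad
[\Delta(\nu):L(\nu')]=[\Delta(s_\alpha\nu):L(\nu')].
\end{equation}
Indeed, write $\nu=w\lambda'$ and $\nu'=y\lambda'$ with $\lambda'$
dominant and $y$ as long as possible. The multiplicities are
$\mathsf P_{w,y}(1)$ and $\mathsf P_{s_\alpha w,y}(1)$, and they are
equal because $s_\alpha y<y$.

Call a simple module $L(\nu)$ in $\cO_{\pm\lambda}$ \emph{negligible}
if $\langle\nu,\alpha^\vee\rangle>0$ for some simple root $\alpha$ of
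$W_I$. A module is negligible if all its composition factors are.
Thus $L(\lambda)$ is never negligible, and for regular $\lambda$ only
the zero module is.

\subsection{Harish-Chandra bimodules}\label{HC}
These are the finitely generated $U$-bimodules on which the adjoint
action of $\g$ is locally finite; when we regard one as a $\g$-module
we mean this action. Let $\m_\lambda$ be the annihilator of
$\Delta(\lambda)$ in the centre of $U$, and put
$U_\lambda=U/\m_\lambda U$. For $M\in\cO$ let
$\Phi M=\Phi_\lambda M$ be the $\g$-finite part of
$\Hom_\C(\Delta(\lambda),M)$. Let $\Lambda$ be the weight lattice,
and let $\cO_{\lambda+\Lambda}$ consist of the modules in $\cO$ with
weights in $\lambda+\Lambda$. The following facts are in
\cite[\S5]{BG} and \cite[Kapitel 6 and 10]{Ja}.
\begin{enumerate}
\item[(a)] $\Phi$ is an exact functor to Harish-Chandra bimodules,
and $\Hom_\g(V,\Phi M)\cong\Hom_\cO(V\otimes\Delta(\lambda),M)$.
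\item[(b)] If $M$ is a quotient of $\Delta(\lambda)$ then
$\Phi M\cong U/\Ann M$. Every ideal $P\supseteq\m_\lambda$ is the
annihilator of $\Delta(\lambda)/P\Delta(\lambda)$.
\item[(c)] Let $L\in\cO_\lambda$ be simple. If $L$ is negligible then
$\Phi L=0$. Otherwise $\Phi L$ is simple, of dimension $2d(L)$.
\item[(d)] If $\lambda$ is regular, $\Phi$ is an equivalence from
$\cO_{\lambda+\Lambda}$ to the category of Harish-Chandra bimodules
$X$ with $X\m_\lambda=0$. It commutes with $V\otimes-$, and the
projective objects are the summands of the bimodules
$V\otimes U_\lambda$.
\end{enumerate}

\subsection{Dualizing complexes}\label{dual}
Let $A$ be a factor of $U$. By \cite{Ye} the rigid dualizing complex
of $U$ is $U[n]$. So \cite[Theorem 6.17]{YZ} provides, after a shift,
a complex $R$ of $A$-bimodules with the following properties. The
functors $D=\mathrm{RHom}(-,R)$ are inverse dualities between the
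bounded derived categories of finitely generated left and right
$A$-modules. For each such module $M$ there are isomorphisms of
$U$-modules
\[ H^j(DM)\;\cong\;\Ext^j_U(M,U). \]
In particular $\Ann M$ annihilates $\Ext^j_U(M,U)$.

\section{Homological equipment}

\subsection{Duality for highest weight modules}\label{E}
For $M\in\cO$ we make $\Ext^j_U(M,U)$ a left module by means of
$u\mapsto\check u$.

\begin{lem}
There is a contravariant triangulated functor $\E$ on $D^b(\cO)$ with
$\E^2\cong\mathrm{id}$, such that
\[ H^i\E M\cong\Ext_U^{N+r+i}(M,U)\quad(M\in\cO),\qquad
\E(V\otimes\Delta(\nu))\cong V^*\otimes\Delta(-\nu). \]
\end{lem}

\begin{proof}
Write $E^j=\Ext^j_U(-,U)$ and $E=E^{N+r}$. By Poincar\'e duality,
$\Ext^j_{U(\mathfrak b)}(\C_{\nu-\rho},U(\mathfrak b))$ is zero
unless $j=N+r$, when as a left module it is $\C_{-\nu-\rho}$.
Inducing to $U$, we find that $E\Delta(\nu)\cong\Delta(-\nu)$ and
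that the other $E^j\Delta(\nu)$ vanish. The tensor identity gives
$E^j(V\otimes M)\cong V^*\otimes E^jM$.

Let $\mathcal F\subseteq\cO$ be the category of modules with a Verma
flag. Its non-zero objects are perfect of grade $N+r$, so $E$ is
exact on $\mathcal F$. Each $M\in\mathcal F$ is a quotient of a
finite sum of modules $V\otimes\Delta(\mu)$ with $\mu$ dominant, and
the kernel is in $\mathcal F$. Hence $EM$ embeds in an object of
$\cO$, and so $EM\in\mathcal F$. Biduality gives
$E\circ E\cong\mathrm{id}$ on $\mathcal F$. Now $\mathcal F$ contains
the projectives and is closed under extensions and kernels of
surjections, while $\cO$ has finite global dimension. So
$D^b(\mathcal F)=D^b(\cO)$, and we obtain $\E$ by applying $E$ term
by term to complexes over $\mathcal F$.
\end{proof}

\subsection{The dual of a simple module}\label{EL}

\begin{lem}
For $x,z\in W^I$,
\begin{align}
p_{e,x}&=\sum_k[H^k\E L_x:L(\lambda)]\,v^k,\label{pe}\\
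p_{z,x}&=\sum_k\dim\Hom(\E L_x,\nabla(z\lambda)[-k])\,v^k.\label{pz}
\end{align}
\end{lem}

\begin{proof}
Since $\Delta(\lambda)$ is the projective cover of $L(\lambda)$, the
multiplicity in (\ref{pe}) is the dimension of
\[ \Hom(\Delta(\lambda),\E L_x[k])\;\cong\;
\Hom(L_x,\Delta(-\lambda)[k]). \]
As $\Delta(-\lambda)=\nabla(-\lambda)$, (\ref{pe}) follows from
(\ref{KL}).

The Verma modules of a block form a full exceptional collection. So
$L_x$ is an iterated extension in $D^b(\cO)$ of objects
$C_z=\bigoplus_k\Delta(-z\lambda)[k]^{m_{z,k}}$, one for each
$z\in W^I$. Recall that $\Ext^i(\Delta(\nu),\nabla(\nu'))$ is $\C$ if
$i=0$ and $\nu=\nu'$, and is zero otherwise. It follows from
(\ref{KL}) that $p_{z,x}=\sum_k m_{z,k}v^k$. Now $\E L_x$ is an
iterated extension of the objects
$\E C_z=\bigoplus_k\Delta(z\lambda)[-k]^{m_{z,k}}$, and the same
orthogonality gives (\ref{pz}).
\end{proof}

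\subsection{Duality for bimodules}\label{compare}
For a bimodule $Y$, let $Y^\tr$ be $Y$ with its two sides
interchanged by means of $\tr$. For a Harish-Chandra bimodule $X$ put
\[ G^jX=\Ext^j_{U^\op}(X,U)^\tr, \]
where $\Ext$ is taken over the right module structure. Let
$\D=\E\circ\star\circ\E$, a duality on $D^b(\cO_\lambda)$.

\begin{prop}
For $M\in\cO_\lambda$ and $i\in\mathbb Z$, the $\g$-modules
$G^{r+i}\Phi M$ and $\Phi H^i\D M$ are isomorphic.
\end{prop}

\begin{proof}
Give $V\otimes X$ the diagonal left action and $X\otimes V^*$ the
diagonal right action, where in the latter $V^*$ has its natural
right module structure. The contravariant form shows that
$(V^*)^\tr\cong V$, so the tensor identity yields
\begin{equation}\label{tensor}
G^j(V\otimes X)\cong V\otimes G^jX,\qquad
G^j(X\otimes V^*)\cong G^jX\otimes V^*.
\end{equation}
Since $\tr$ fixes the centre of $U$, the functor $G^j$ is linear for
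the left action of the centre, and also for the right action.

Choose a regular dominant $\mu\in\lambda+\Lambda$, and let $V_0$ be
the simple module with extreme weight $\lambda-\mu$. By the
translation principle, $\Delta(\lambda)$ is the
$\m_\lambda$-primary component of $V_0\otimes\Delta(\mu)$. Hence
$\Phi=T\circ\Phi_\mu$, where $TX$ is the $\m_\lambda$-primary
component of $X\otimes V_0^*$ for the right action. By the previous
paragraph, $G^jTX\cong TG^jX$.

As $U$ is free over its centre, the Koszul complex on $r$ generators
of $\m_\mu$ shows that $G^rU_\mu\cong U_\mu$ and that $G^jU_\mu=0$
for $j\neq r$. By (\ref{tensor}), (\ref{HC})(d) and biduality, $G^r$
therefore corresponds under $\Phi_\mu$ to a duality $\gamma$ on the
projective objects of $\cO_{\lambda+\Lambda}$, with
$\gamma^2\cong\mathrm{id}$. This duality fixes $\Delta(\mu)$,
commutes with $V\otimes-$ and preserves central characters. So
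$\gamma Q\cong Q$ for every module $Q=V\otimes\Delta(\lambda)$.

Take a finite projective resolution $Q_\bullet\to M$ and put
$M^i=H^i(\gamma Q_\bullet)$. Then
$G^{r+i}\Phi_\mu M\cong\Phi_\mu M^i$, and applying $T$ gives
$G^{r+i}\Phi M\cong\Phi M^i$. For $Q$ as above,
\[ \Hom(Q,M^i)\cong H^i\Hom(Q,\gamma Q_\bullet)\cong
H^i\Hom(Q_\bullet,Q)=\Ext^i_\cO(M,Q). \]
On the other hand $\E Q\cong V^*\otimes\Delta(-\lambda)$ is fixed by
$\star$, because $\Delta(-\lambda)$ is simple. So $\D Q\cong Q$, and
\[ \Ext^i_\cO(M,Q)\cong\Hom(Q,\D M[i])=\Hom(Q,H^i\D M). \]
By (\ref{HC})(a), every simple $V$ thus has the same multiplicity in
$\Phi M^i$ as in $\Phi H^i\D M$.
\end{proof}

\section{Perfect bimodules}

\subsection{Discarding negligible modules}\label{negl}
Let $\cC$ be the sum of the blocks $\cO_\lambda$ and
$\cO_{-\lambda}$, which may coincide. Let $\ol\cC$ be its quotient by
the Serre subcategory of negligible modules, and write $\ol M$ for
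the image of $M$. By (\ref{HC})(c), $\Phi$ induces an exact functor
on the image of $\cO_\lambda$ in $\ol\cC$, taking simple objects to
simple bimodules.

\begin{lem}
The functors $\E$, $\star$ and $\D$ induce dualities on
$D^b(\ol\cC)$.
\end{lem}

\begin{proof}
By \cite[Theorem 3.2]{Mi}, $D^b(\ol\cC)$ is the quotient of
$D^b(\cC)$ by the complexes with negligible cohomology. So it is
enough to show that $\E L$ has negligible cohomology when $L$ is
simple and negligible.

Fix a simple root $\alpha$ of $W_I$. For $\nu\in\pm W\lambda$ with
$\langle\nu,\alpha^\vee\rangle>0$, put
$C(\nu)=\Delta(\nu)/\Delta(s_\alpha\nu)$. By (\ref{mult}), every
composition factor $L(\nu')$ of $C(\nu)$ has
$\langle\nu',\alpha^\vee\rangle>0$. So $C(\nu)$ is negligible, and by
induction on $\nu$ the module $L(\nu)$ lies in the triangulated
subcategory generated by the modules $C(\nu')$. Now $\E$ takes the
inclusion $\Delta(s_\alpha\nu)\subset\Delta(\nu)$ to a non-zero, and
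hence injective, map $\Delta(-\nu)\to\Delta(-s_\alpha\nu)$. Therefore
$\E C(\nu)\cong C(-s_\alpha\nu)[-1]$, which proves the lemma.
\end{proof}

\subsection{Codimension}\label{codim}
For $Y\in\ol\cC$ let $c(Y)$ be the least value of $c(L)$ among the
composition factors $\ol L$ of $Y$, with $c(0)=\infty$. Let $m_c(Y)$
be the number of composition factors with $c(L)=c$.

\begin{lem}
Let $Y\in\ol\cC$ with $c(Y)\geq c$.

1. $H^i\E Y=0$ for $i<c$, and $c(H^i\E Y)\geq i$ for all $i$.

2. $H^c\E Y$ has no non-zero subobject $K$ with $c(K)>c$.

3. $m_c(H^c\E Y)=m_c(Y)$.
\end{lem}

\begin{proof}
1. For simple $Y$ this follows from (\ref{aus}) and Lemma (\ref{E}).
The long exact sequence gives the general case.

2. By 1, applied to $Y$ and to $K$,
\[ \Hom(K,H^c\E Y)=\Hom(K,\E Y[c])\cong\Hom(Y,\E K[c])=0. \]

3. Put $F=H^c\E$. By 1 and the long exact sequence, $m_c(FY)$ is
additive in $Y$. The cone of $FY[-c]\to\E Y$ has cohomology of
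codimension greater than $c$, and by 1 so has its image under $\E$.
Hence $m_c(FFY)=m_c(Y)$. In particular $m_c(FY)\geq1$ if $Y$ is
simple with $c(Y)=c$, since otherwise $FFY=0$. By additivity
$m_c(FY)\geq m_c(Y)$ for all $Y$, and so
$m_c(Y)=m_c(FFY)\geq m_c(FY)\geq m_c(Y)$.
\end{proof}

\subsection{}\label{key}
The next result is the main step. Say that a Harish-Chandra bimodule
$X$ of finite length is \emph{generically simple} if exactly one of
its composition factors has dimension $d(X)$. A primitive factor of
$U$ is generically simple, since its factor by a minimal non-zero
ideal has smaller dimension.

\begin{prop}
Let $M\in\cO_\lambda$, suppose that $X=\Phi M$ is generically simple,
and put $c=c(\ol M)$. Then $X$ is a perfect right $U$-module if and
only if $\E\ol M\cong\ol L_x[-c]$ for some $x\in W^I$. In that case
$a(x)=c$, there is an isomorphism of bimodules
$X\cong\Phi H^c\E L_x$, and there is an isomorphism of $\g$-modules
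$G^{r+2c}X\cong X$.
\end{prop}

\begin{proof}
By (\ref{HC})(c), $m_c(\ol M)=1$ and $d(X)=2N-2c$. So $X$ has grade
$r+2c$. By Proposition (\ref{compare}), $X$ is perfect if and only if
$\D\ol M\cong Y'[-2c]$ for some $Y'\in\ol\cC$.

Suppose that this is so. Lemma (\ref{codim}).1 shows that $\E$
preserves the complexes with cohomology of codimension at least $c$.
So does $\star$, and hence $c(Y')\geq c$. We have
\[ \star\E\ol M\;\cong\;\E\D\ol M\;\cong\;\E Y'[2c]. \]
The right hand side has no cohomology in degrees below $-c$, so
$\E\ol M$ has none in degrees above $c$. It has none in degrees below
$c$ either. Thus $\E\ol M\cong Y[-c]$ with $Y=H^c\E\ol M$, and the
display shows that $\star Y\cong H^c\E Y'$.

By Lemma (\ref{codim}).2, neither $Y$ nor $\star Y$ has a non-zero
subobject of codimension greater than $c$, and by Lemma
(\ref{codim}).3, $m_c(Y)=1$. So if $K$ is a simple subobject of $Y$,
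then $c(K)=c$ and $c(Y/K)>c$. Since $\star(Y/K)$ is a subobject of
$\star Y$, it is zero. Hence $Y=\ol L_x$ for some $x$, and $a(x)=c$
by (\ref{KL}).

Conversely, let $\E\ol M\cong\ol L_x[-c]$. Then
$\E\ol L_x\cong\ol M[-c]$, so that $X\cong\Phi H^c\E L_x$. Also
\[ \D\ol M\;\cong\;\E(\ol L_x[c])\;\cong\;\ol M[-2c]. \]
So $X$ is perfect, and Proposition (\ref{compare}) gives
$G^{r+2c}X\cong X$ as $\g$-modules.
\end{proof}

\section{The main theorem}

\subsection{}\label{statement}
For $x\in W^I$ let $P[x]$ be the image of $\Ann L_x$ under
$u\mapsto\check u$. This is a primitive ideal containing
$\m_\lambda$, and $d(U/P[x])=2d(L_x)=2N-2a(x)$ by
\cite[Kapitel 10]{Ja} and (\ref{KL}). The three parts of the theorem
are proved in (\ref{proof1}), (\ref{proof2}) and (\ref{proof3}).

\begin{thm}
Let $\lambda$ be a dominant weight, let $P$ be a primitive ideal
containing $\m_\lambda$, and put $A=U/P$.

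1. The following are equivalent:
\begin{enumerate}
\item[(a)] $A$ is Cohen-Macaulay;
\item[(b)] $A$ is a perfect $U$-module;
\item[(c)] $\bigoplus_j\Ext^j_U(\Delta(\lambda)/P\Delta(\lambda),U)$
has exactly one composition factor which is not negligible;
\item[(d)] $A$ is Auslander-Gorenstein and Cohen-Macaulay, and
$\Ext^{n-d(A)}_U(A,U)\cong A$ as bimodules.
\end{enumerate}

2. If $A$ is Cohen-Macaulay, then $P=P[x]$ for some $x\in W^I$ with
$p_{e,x}=v^{a(x)}$. If $x\in W^I$ satisfies $p_{e,x}=v^{a(x)}$ and
$\deg p_{z,x}<a(x)$ for all $z\neq e$, then $U/P[x]$ is
Cohen-Macaulay.

3. Let $\lambda$ be regular. The ideals $P_J$, for $J\subseteq S$,
are distinct and primitive, and $A$ is Cohen-Macaulay if and only if
$P$ is one of them.
\end{thm}

\subsection{Proof of (\ref{statement})1}\label{proof1}
Since $\tr$ induces an antiautomorphism of $A$, we may work on either
side. Put $\kappa=n-d(A)$ and $M=\Delta(\lambda)/P\Delta(\lambda)$,
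so that $A\cong\Phi M$ by (\ref{HC})(b).

(a)$\Rightarrow$(b). Use the notation of (\ref{dual}). Let $k$ be
greatest such that $\Omega=H^kR\cong\Ext^k_U(A,U)$ is non-zero. Let
$j$ be the grade of $\Omega$ as a right $U$-module, and let $K$ be
the left $A$-module $H^j(D\Omega)$. As $K$ is the lowest cohomology
of $D\Omega$, there is a non-zero morphism $K[-j]\to D\Omega$, and
hence a non-zero morphism $\Omega\to DK[j]$. By (\ref{aus}),
$d(K)\leq n-j$ and $DK[j]$ has no cohomology in negative degrees.
Therefore
\[ \Ext_A^{j-k}(K,A)\cong\Hom(R[k],DK[j])\cong
\Hom(\Omega,DK[j])\neq0. \]
By (a), $j-k\geq d(A)-d(K)\geq j-\kappa$. So $k\leq\kappa$, which is
(b).

(b)$\Leftrightarrow$(c). Condition (c) says that $\E\ol M$ is a shift
of a simple object. By Lemma (\ref{codim}).3 this object must sit in
degree $c(\ol M)$. Now apply Proposition (\ref{key}).

(b)$\Rightarrow$(d). By Proposition (\ref{key}), $G^\kappa A\cong A$
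as $\g$-modules. So $G^\kappa A$ contains a non-zero $\g$-invariant
element $y$. Since $P$ annihilates $G^\kappa A$ on the left,
$u\mapsto uy=yu$ is a homomorphism of bimodules $A\to G^\kappa A$.
Its target is pure of dimension $d(A)$ as a right module, while
proper factors of $A$ have smaller dimension. So it is injective. It
is then bijective, because each simple $\g$-module has the same
finite multiplicity on both sides. Thus
$\Ext^\kappa_{U^\op}(A,U)\cong A^\tr\cong A$, and by symmetry
$\Ext^\kappa_U(A,U)\cong A$.

For a finitely generated $A$-module $K$ on either side, the change of
rings spectral sequence now collapses to isomorphisms of $U$-modules
\[ \Ext^i_A(K,A)\;\cong\;\Ext^{i+\kappa}_U(K,U). \]
So $A$ has injective dimension at most $d(A)$. By (\ref{aus}),
$j_A(K)=d(A)-d(K)$ for $K\neq0$, and
$d(\Ext^i_A(K,A))\leq d(A)-i$. These two statements together give the
Auslander condition.

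The implication (d)$\Rightarrow$(a) is trivial.

\subsection{Proof of (\ref{statement})2}\label{proof2}
By (\ref{dual}), $P[x]$ annihilates every module $H^k\E L_x$.

Suppose that $A=\Phi M$ is Cohen-Macaulay, with $M$ as in
(\ref{proof1}). Proposition (\ref{key}) provides $x$ with
$\E\ol L_x\cong\ol M[-a(x)]$. The module $L(\lambda)$ is not
negligible and occurs once in $M$, so $p_{e,x}=v^{a(x)}$ by
(\ref{pe}). Moreover $A\cong\Phi H^{a(x)}\E L_x$, so that
$P[x]\subseteq P$. Both factors have dimension $2N-2a(x)$, and hence
$P=P[x]$.

Now let $x$ satisfy the two conditions stated, and put $c=a(x)$. If
$H^k\E L_x$ is the highest non-zero cohomology module of $\E L_x$,
then it has a simple quotient, and so it has a non-zero map to some
$\nabla(z\lambda)$. Hence $k\leq c$ by (\ref{pz}). There is no
cohomology in degrees below $c$, by (\ref{aus}). Thus $M'=\E L_x[c]$
is a module, and by (\ref{pz})
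\begin{equation}\label{coeff}
\dim\Ext^i_\cO(M',\nabla(z\lambda))\;=\;
\text{the coefficient of $v^{c-i}$ in $p_{z,x}$.}
\end{equation}
Taking $i=0$ shows that $M'$ has simple top $L(\lambda)$. So $M'$ is
a quotient of $\Delta(\lambda)$, and $\Phi M'\cong U/\Ann M'$. Since
$M'$ is not negligible, neither is $L_x$, by Lemma (\ref{negl}).
Therefore $c(\ol{M'})=c$ by Lemma (\ref{codim}), and
$d(U/\Ann M')=2N-2c$. As $P[x]\subseteq\Ann M'$, these two ideals are
equal. Proposition (\ref{key}) shows that $U/P[x]$ is perfect, and it
is Cohen-Macaulay by part 1.

\subsection{Proof of (\ref{statement})3}\label{proof3}
Let $\lambda$ be regular. Then $\ol\cC=\cC$ and
$p_{z,x}=v^{\ell(x)-\ell(z)}\mathsf P_{z,x}(v^{-2})$. By part 1 and
(\ref{HC})(b), the ``only if'' assertion is contained in the
following result, which does not need a ring structure.

\begin{prop}
Let $\lambda$ be regular and $M\in\cO_\lambda$. If $\Phi M$ is
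generically simple and is perfect as a right $U$-module, then
$M\cong M_J$, where
$J=\{s\in S:\Ext^1_\cO(M,\nabla(s\lambda))\neq0\}$.
\end{prop}

\begin{proof}
By Proposition (\ref{key}), $M\cong\E L_x[c]$ for some $x$ and $c$.
So (\ref{coeff}) holds for $M$, and by (\ref{pe}) the polynomial
$p_{e,x}$ is a scalar multiple of $v^c$. But $\mathsf P_{e,x}$ has
constant term $1$. Hence $c=\ell(x)$ and $p_{e,x}=v^c$, while
$\deg p_{z,x}\leq c-\ell(z)$ for all $z$. By (\ref{coeff}),
\[ \dim\Hom(M,\nabla(\lambda))=1,\qquad
\Ext^i_\cO(M,\nabla(z\lambda))=0\quad\text{if }\ell(z)>i. \]
The case $i=0$ shows that $M\cong\Delta(\lambda)/K$ for a proper
submodule $K$. For $z\neq e$ we have
\[ \Hom(K,\nabla(z\lambda))\cong\Ext^1_\cO(M,\nabla(z\lambda)), \]
so the case $i=1$ shows that every simple quotient of $K$ is
$L(s\lambda)$ with $s\in J$.

Let $s\in J$. Then $L(s\lambda)$ is a composition factor of $K$. It
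has multiplicity one in $\Delta(\lambda)$, so it does not occur in
$M$, and therefore $\Delta(s\lambda)\subseteq K$. Finally,
$K/\sum_{s\in J}\Delta(s\lambda)$ has no composition factor
$L(s\lambda)$ with $s\in J$. So it has no simple quotient, and is
zero.
\end{proof}

For the converse, let $J\subseteq S$ and let $x$ be the longest
element of $W_J$. Then $a(x)=\ell(x)$, and $p_{z,x}$ is
$v^{\ell(x)-\ell(z)}$ for $z\in W_J$ and zero otherwise. By
(\ref{proof2}), $M'=\E L_x[\ell(x)]$ is a module with annihilator
$P[x]$, and $\Phi M'\cong U/P[x]$ is perfect and Cohen-Macaulay. The
proposition and (\ref{coeff}) give $M'\cong M_J$, so $P_J=P[x]$. They
also show that $M_J$ determines $J$, so the ideals $P_J$ are distinct
by (\ref{HC})(b) and (d). The theorem is proved.

\section{Normalisations and sheets}

\subsection{Overrings and associated graded rings}\label{over}
The centre of a primitive factor is $\C$. So Theorem (\ref{start})
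already disproves the suggestion in \cite[(7.6)]{Br} that the
Cohen-Macaulay property might be governed by the normalised centre.
One might still hope to repair a factor by enlarging it in positive
codimension, since the normalisation of a nilpotent orbit closure is
always Cohen-Macaulay \cite{Hi}. At a regular central character this
never succeeds.

\begin{cor}
Let $\lambda$ be regular, and let $A=U/P$, where
$P\supseteq\m_\lambda$ is a primitive ideal which is not of the form
$P_J$.

1. No Harish-Chandra bimodule $B\supseteq A$ with $d(B/A)<d(A)$ is a
perfect right $U$-module.

2. No good filtration of the $U$-module $A$ has a Cohen-Macaulay
associated graded module. In particular $\mathrm{gr}\,P$ is not the
ideal of a normal orbit closure.
\end{cor}

\begin{proof}
1. Suppose that $B$ is perfect, and hence pure. For $z\in\m_\lambda$
the submodule $Bz$ is an image of $B/A$, so it is zero. Thus
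$B\cong\Phi M$ for some $M$, by (\ref{HC})(d), and purity also forces
the components of $M$ outside $\cO_\lambda$ to vanish. As $B$ is
generically simple, Proposition (\ref{proof3}) gives $B\cong U/P_J$
for some $J$. The invariant element $1\in A$ corresponds to a
non-zero scalar. So $A=B$ and $P=P_J$, a contradiction.

2. For suitable filtrations, $\mathrm{gr}\Ext^j_U(A,U)$ is a
subquotient of $\Ext^j_{S(\g)}(\mathrm{gr}A,S(\g))$, \cite{Bj}. So
$A$ would be perfect if $\mathrm{gr}A$ were Cohen-Macaulay.
\end{proof}

\subsection{The question of Joseph}\label{joseph}
Let $\g=\mathfrak{so}_{10}$, with positive roots
$\epsilon_i\pm\epsilon_j$ for $i<j$, and let $h_1,\ldots,h_5$ be the
basis of $\h$ dual to the $\epsilon_i$. Let $\mathfrak p$ be the
standard parabolic subalgebra whose Levi factor
$\mathfrak l\cong\mathfrak{gl}_4\oplus\mathfrak{gl}_1$ has simple
roots $\epsilon_i-\epsilon_{i+1}$, $i\leq3$. For $\xi,\eta\in\C$ let
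$M(\xi,\eta)$ be the module induced from the character
$(\xi,\xi,\xi,\xi,\eta)$ of $\mathfrak p$. It is a quotient of
$\Delta(\nu)$, where
\[ \nu=\nu(\xi,\eta)=(\xi+4,\ \xi+3,\ \xi+2,\ \xi+1,\ \eta). \]
Put $P=\bigcap_{\xi,\eta}\Ann M(\xi,\eta)$ and $A=U/P$. This is the
prime factor attached in \cite[(6.3)]{Br} to the sheet induced from
the augmentation ideal of $U(\mathfrak l)$. Define $Z$, $\tilde Z$
and $\tilde A$ as in (\ref{sheets}), and let $A\tilde Z$ be the image
of $\tilde A$ in $A\otimes_ZQ(Z)$, where $Q(Z)$ is the field of
fractions of $Z$.

\begin{thm}
The algebra $\tilde Z$ is a polynomial algebra in two variables, and
neither $\tilde A$ nor $A\tilde Z$ is a flat $\tilde Z$-module.
\end{thm}

By \cite[Theorem (6.3)]{Br} it follows that $\tilde A$ is not
Cohen-Macaulay. The proof is independent of the previous sections. It
examines the adjoint isotypic component by restricting gradients of
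invariants, a device used for decomposition varieties by Richardson
and by Broer; see \cite{Bro}.

\begin{proof}
Call $(\xi,\eta)$ \emph{general} if $1,\xi,\eta$ are linearly
independent over $\mathbb Q$. The integral roots of $\nu$ are then
those of $\mathfrak l$, so $\nu$ is dominant and
$M(\xi,\eta)=L(\nu)$. General points are Zariski dense, and matrix
coefficients depend polynomially on $(\xi,\eta)$. So $P$ is the
intersection of the annihilators of these simple modules.

\textbf{1.} \textit{The centre.} By complete reducibility, $Z$ is the
image of the centre of $U$. It is therefore the subalgebra of
$\C[\xi,\eta]$ generated by the symmetric functions of the $\nu_i^2$
and by $\nu_1\cdots\nu_5$, and $\C[\xi,\eta]$ is finite over it. The
involution $\iota(\xi,\eta)=(-5-\xi,\eta)$ fixes $Z$. For general
$(\xi,\eta)$ the multiset $\{\pm\nu_i\}$ determines $\xi$ up to
$\iota$ and $\eta$ up to sign, and $\nu_1\cdots\nu_5$ then determines
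that sign. Hence
\[ \tilde Z\;=\;\C[\xi,\eta]^\iota\;=\;\C[\xi(\xi+5),\eta]. \]

\textbf{2.} \textit{The adjoint component.} Let $w$ be the highest
weight vector of $M(\xi,\eta)$. For $\phi\in\Hom_\g(\g,U)$ let
$q_\phi\in\C[\xi,\eta]^2$ be the pair of scalars by which $\phi(h_1)$
and $\phi(h_5)$ act on $w$. We claim that
\begin{equation}\label{kills}
q_\phi(\xi,\eta)=0\quad\Longleftrightarrow\quad
\phi(\g)L(\nu(\xi,\eta))=0.
\end{equation}
The implication from right to left is clear. For the other, the
coefficient of $w$ in $\phi(y)w$ is an $\mathfrak l$-invariant linear
function of $y\in\g$, so it is zero if it vanishes at $h_1$ and
$h_5$. Since $\phi(\g)$ is stable under the adjoint action, the ideal
that it generates is $U(\mathfrak n^-)\phi(\g)U(\mathfrak b)$. This
ideal then carries $w$ into a proper submodule, which proves
(\ref{kills}).

So $\phi(\g)\subseteq P$ if and only if $q_\phi=0$, and
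$\Hom_\g(\g,A)$ is isomorphic to the $Z$-module of all $q_\phi$. It
follows that
\[ F\;:=\;\Hom_\g(\g,A\tilde Z)\;\cong\;
\sum_\phi\tilde Zq_\phi\;\subseteq\;\C[\xi,\eta]^2. \]

\textbf{3.} \textit{Generators.} By \cite{Ko}, $\Hom_\g(\g,U)$ is
generated over the centre of $U$ by the symmetrised gradients of a
set of basic invariants. Take these invariants to be the traces of
the powers $2,4,6,8$ of a matrix, together with the Pfaffian. Write
$q_2,q_4,q_6,q_8$ and $q_{\mathrm{Pf}}$ for the resulting generators
of $F$. After rescaling, $q_2=(\xi,\eta)$, and $q_4$ has leading form
$(\xi^3,\eta^3)$.

The diagram automorphism of $\g$ fixes the traces, sends $h_5$ to
$-h_5$, and replaces $\eta$ by $-\eta$. So the second coordinates of
$q_2,q_4,q_6,q_8$ are odd in $\eta$.

The derivative of the Pfaffian with respect to $h_i$ is, up to sign,
the Pfaffian of the subalgebra $\mathfrak{so}_8$ whose roots do not
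involve $\epsilon_i$. Its symmetrisation is a central element of
$U(\mathfrak{so}_8)$ of degree 4 on which the orthogonal group acts
by the determinant. So it acts on a highest weight vector by a fixed
non-zero multiple of the product of the four $\rho$-shifted
coordinates. For $i=1$ and $i=5$, the vector $w$ is a highest weight
vector for this subalgebra, of weight $(\xi,\xi,\xi,\eta)$ and
$(\xi,\xi,\xi,\xi)$ respectively. The Pfaffian restricts to a
multiple of $h_1\cdots h_5$, so a comparison of leading forms gives,
after rescaling,
\[ q_{\mathrm{Pf}}\;=\;(\xi+1)(\xi+2)(\xi+3)\cdot(\eta,\xi). \]

\textbf{4.} \textit{The rank of $F$ is two.} The vectors $q_2$ and
$q_4$ are independent over $\C(\xi,\eta)$, so each generator is
uniquely $fq_2+gq_4$ with $f,g\in\C(\xi,\eta)$. For general
$(\xi,\eta)$, the weights $\nu(\xi,\eta)$ and $\nu(\iota(\xi,\eta))$
are dominant and have the same central character. So the two simple
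modules have the same annihilator, namely the unique maximal ideal
with that central character. By (\ref{kills}), the values of the five
generators satisfy the same linear relations at these two points.
Hence $f$ and $g$ are fixed by $\iota$, and so lie in $Q(Z)$.

\textbf{5.} \textit{Conclusion.} If $\tilde A$ were flat it would be
torsion free, and so equal to $A\tilde Z$. Suppose therefore that
$A\tilde Z$ is flat. Then $F$ is projective of rank two. Let
$\mathfrak a$ be the ideal of $\C[\xi,\eta]$ generated by the
$2\times2$ minors of the five generators. It is an image of
$\bigwedge^2F\otimes_{\tilde Z}\C[\xi,\eta]$, so it is locally
principal.

Let $j\in\{1,2,3\}$. By step 3, all five generators have second
coordinate zero at $(-j,0)$, so $\mathfrak a$ vanishes at this point.
But $\mathfrak a$ contains
\[ \det(q_2,q_{\mathrm{Pf}})=(\xi+1)(\xi+2)(\xi+3)(\xi^2-\eta^2), \]
which in the local ring at $(-j,0)$ is a unit times the prime element
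$\xi+j$. So $\mathfrak a$ is generated there by $\xi+j$. It follows
that $(\xi+1)(\xi+2)(\xi+3)$ divides $\det(q_2,q_4)$. This is
impossible, since the leading form $\xi\eta(\eta^2-\xi^2)$ of this
determinant is not divisible by $\xi^3$.
\end{proof}

\section{Questions}

\subsection{Singular central characters}
Is there a condition on Kazhdan-Lusztig polynomials which is both
necessary and sufficient in Theorem (\ref{statement}).2? In type $A$,
does $p_{e,x}=v^{a(x)}$ suffice?

\subsection{The Auslander-Gorenstein property}
Theorem (\ref{statement}).1 shows that the Cohen-Macaulay primitive
factors are Auslander-Gorenstein. Which others are? Our proof that
(a) implies (b) uses the formula for the grade in terms of
GK-dimension, and gives no information without it.

\subsection{Sheets}
For which sheets is $A\tilde Z$ free over $\tilde Z$, and for which
is it Cohen-Macaulay? The second question seems to call for a version
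of Proposition (\ref{proof3}) for quotients of $\Delta(\lambda)$
whose bimodules are not generically simple.

\end{document}
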